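\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\arctanh}{\operatorname{arctanh}}

\title[An elementary proof for Edigarian's domain]{Failure of Gromov hyperbolicity on Edigarian's domain:\\an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edigarian showed that the finite-type pseudoconvex domain
\[
 \Omega=\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}\subset\C^3
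\]
has arbitrarily fat Kobayashi geodesic triangles near $(0,0,1)$, and that its Carath\'eodory and Kobayashi metrics are not comparable. We give a short proof of both theorems in their full form. Segments parallel to the $w$-axis are exact geodesics. A monomial annulus keeps the ends of two such segments close, while Harnack's inequality keeps their middles apart. A Laurent expansion on the same annulus gives the non-comparability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $z=(z_1,z_2)\in\C^2$ let $P(z)=z_1z_2(z_1-z_2)$. This note is about the domain
\begin{equation}\label{eq:domain}
 \Omega=\{(z,w)\in\C^3:\ |w|^2+|P(z)|^2+|z_1|^8+|z_2|^8<1\}
\end{equation}
and its boundary point $p=(0,0,1)$. Edigarian \cite{Edigarian} introduced it to settle two questions.

One is whether finite type forces Gromov hyperbolicity of the Kobayashi distance $k_\Omega$. Among smooth bounded pseudoconvex domains of finite type, hyperbolicity is known for strongly pseudoconvex domains (Balogh and Bonk \cite{BB}), convex domains (Zimmer \cite{Zimmer}), domains in $\C^2$ (Fiacchi \cite{Fiacchi}), and domains of Levi corank one (Zhang \cite{Zhang}). See also the recent preprints \cite{GuoWang,Sarkar}. In general it fails.

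\begin{theorem}[Edigarian]\label{thm:main}
The domain \eqref{eq:domain} has the following properties.
\begin{enumerate}
\item It is bounded and pseudoconvex, with real-analytic boundary.
\item The D'Angelo one-type is at most $8$ at all points of $\partial\Omega$.
\item The type at $p$ equals $8$.
\item The distance $k_\Omega$ is not Gromov hyperbolic.
\end{enumerate}
In fact, given $M>0$, each neighborhood $V$ of $p$ contains a geodesic triangle in which some point of one side is farther than $M$ from both remaining sides.
\end{theorem}

The other question, attributed in \cite{Edigarian} to Krantz, is whether the Carath\'eodory metric $\gamma_\Omega$ and the Kobayashi metric $\kappa_\Omega$ can be non-comparable on a smooth bounded pseudoconvex domain. The estimates of Graham \cite{Graham} and Catlin \cite{Catlin} exclude this for strongly pseudoconvex domains and for finite-type domains in $\C^2$. Below, $c_\Omega$ is the Carath\'eodory distance.

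\begin{theorem}[Edigarian]\label{thm:noncomparable}
There are points $\xi_j,x_j,y_j\in\Omega$ tending to $p$, and vectors $X_j\ne0$, with
\[
 \frac{\gamma_\Omega(\xi_j;X_j)}{\kappa_\Omega(\xi_j;X_j)}\to0,
 \qquad c_\Omega(x_j,y_j)\to0,
 \qquad k_\Omega(x_j,y_j)\to\infty.
\]
In particular, neither the two metrics nor the two distances are uniformly comparable.
\end{theorem}

The only earlier proof known to us is that of \cite{Edigarian}. It parametrizes the cubics $\{P=\mathrm{const}\}$ by the universal covering of $\C\setminus\{0,1\}$, maps large parts of a bidisc into $\Omega$, and estimates distances in both factors with asymptotically sharp constants. This violates the four-point condition, and a further metric lemma yields triangles. The Carath\'eodory estimate uses the projective closure of the cubic and normal families.

Three observations let us omit these steps. First, the discs $\{z=\mathrm{const}\}$ are isometrically embedded in $\Omega$. We can therefore write down two long geodesics and join their ends. To see that this quadrilateral is fat, estimates up to a constant factor suffice. Second, the required lower bound is Harnack's inequality for $\log|P/z_1^4|$, a function that does not depend on $w$. Third, the cubic can be replaced by the monomial annulus $\zeta\mapsto(a^3\zeta,a^6\zeta^{-2})$, on which everything is a power of the small parameter $a$.

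Several ingredients come from \cite{Edigarian}: the map to the ball in Section~\ref{sec:domain} and its use for type and properness, Lemma~\ref{lem:geodesics}(iii), and the idea of working along a level set of $P$ so near the boundary that $\{P=0\}$ is remote. We prove all of these in the form we need. Shrinking analytic discs to avoid a remote set is Royden's localization \cite{Royden}. Long parallel curves are a familiar obstruction to hyperbolicity when the boundary contains a disc; compare \cite{GS,Zimmer}, and see \cite{ADF} for localization with a constant loss in that setting.

Section~\ref{sec:domain} treats the boundary and the vertical geodesics, Section~\ref{sec:harnack} the lower bound, and Section~\ref{sec:annuli} the annuli. Theorems~\ref{thm:noncomparable} and~\ref{thm:main} are then deduced, independently of each other, in Sections~\ref{sec:caratheodory} and~\ref{sec:triangles}.

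\section{Preliminaries}\label{sec:prelim}

Let $\D$ be the unit disc and $\B^n$ the unit ball. For a domain $D\subset\C^n$,
\begin{align*}
 \kappa_D(x;X)&=\inf\{\alpha>0:\ \varphi\in\mathcal O(\D,D),\ \varphi(0)=x,\ \alpha\varphi'(0)=X\},\\
 \gamma_D(x;X)&=\sup\{|df_xX|:\ f\in\mathcal O(D,\D)\}.
\end{align*}
We use the following textbook facts \cite{JP}. Holomorphic maps do not increase the Kobayashi distance. The distance $k_D(x,y)$ is the infimum of the $\kappa_D$-lengths of piecewise $C^1$ curves from $x$ to $y$, and $c_D(x,y)$ is at most the $\gamma_D$-length of any such curve. If $D$ is bounded, $k_D$ induces the usual topology. On the ball,
\begin{equation}\label{eq:ball}
 \cosh^2 k_{\B^n}(x,y)=\frac{|1-\langle x,y\rangle|^2}{(1-\|x\|^2)(1-\|y\|^2)},
\end{equation}
so that $k_\D(0,t)=\arctanh t$ for $0\le t<1$.

A length space whose closed balls are compact is geodesic. A geodesic space is Gromov hyperbolic if, for some $M$, each side of every geodesic triangle lies within distance $M$ of the union of the other two. This is equivalent to the four-point condition; see \cite[Chapters I.3 and III.H]{BH}.

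The D'Angelo one-type of $\{r=0\}$ at $q$ is the supremum of $\ord_0(r\circ\varphi)/\ord_0(\varphi-q)$ over nonconstant holomorphic germs $\varphi$ with $\varphi(0)=q$.

\section{The boundary and the vertical geodesics}\label{sec:domain}

Put
\[
 G(z,w)=(w,P(z),z_1^4,z_2^4),\qquad r=\|G\|^2-1,
\]
so that $\Omega=\{r<0\}$ and $G(\Omega)\subset\B^4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
Clearly $\Omega\subset\D^3$. For $x\ne0$, the function $t\mapsto r(tx)$ has positive derivative for $t>0$. Hence $\Omega$ is star-shaped and $dr\ne0$ on $\{r=0\}$. As $r$ is a plurisubharmonic real polynomial, (1) follows.

Let $\varphi$ be a germ through $q\in\partial\Omega$ with $\ord_0(\varphi-q)=m$. One coordinate of $\varphi-q$ has order exactly $m$. The corresponding component $w$ or $z_j^4$ of $G$ gives a component of $G\circ\varphi-G(q)$ of order $m$ or $4m$. Thus the Laplacian
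\[
 \Delta(r\circ\varphi)=4\|(G\circ\varphi)'\|^2
\]
has order at most $8m-2$, and $r\circ\varphi$ has order at most $8m$. This is (2). Since $r(\zeta,0,1)=|\zeta|^8$, we also get (3).
\end{proof}

\begin{lemma}\label{lem:geodesics}
\begin{enumerate}
\item[(i)] Any two points of $\Omega$ are joined by a $k_\Omega$-geodesic.
\item[(ii)] Let $(z,w),(z,w')\in\Omega$ with $w,w'>0$, and put $R=\sqrt{-r(z,0)}$. The straight segment between these points is a geodesic, of length
\begin{equation}\label{eq:vertical}
 \left|\frac12\log\frac{r(z,w')}{r(z,w)}+\log\frac{R+w}{R+w'}\right|.
\end{equation}
\item[(iii)] If $x_j\to p$ and $k_\Omega(x_j,y_j)$ is bounded, then $y_j\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying $G$ and \eqref{eq:ball} gives $\cosh^2k_\Omega(0,x)\ge1/|r(x)|$. So every closed ball lies in a compact set $\{r\le-\varepsilon\}$ and is compact.

(ii) The map $\iota(\lambda)=(z,R\lambda)$ sends $\D$ into $\Omega$, and
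\[
 1-\langle G(\iota(\lambda)),G(\iota(\mu))\rangle=R^2(1-\lambda\bar\mu).
\]
By \eqref{eq:ball}, $G\circ\iota:\D\to\B^4$ preserves distances. Neither $G$ nor $\iota$ increases distances, so $\iota$ preserves them too. Real segments are geodesics of $\D$, and \eqref{eq:vertical} follows from
\[
 \arctanh(w/R)=\log(R+w)-\tfrac12\log|r(z,w)|.
\]

(iii) The coordinate $w$ maps $\Omega$ into $\D$. Hence $w(y_j)$ stays at bounded Poincar\'e distance from $w(x_j)\to1$, and so $w(y_j)\to1$. Now use $|z_1|^8+|z_2|^8<1-|w|^2$.
\end{proof}

\section{A lower bound from Harnack's inequality}\label{sec:harnack}

For $x=(z,w)\in\Omega$, let $\rho(x)$ be the distance in $\B^2$ from $(w,P(z))$ to the disc $\D\times\{0\}$. By contraction, $\rho$ is $1$-Lipschitz for $k_\Omega$. Since $|1-w\bar v|^2=(1-|w|^2)(1-|v|^2)+|w-v|^2$, formula \eqref{eq:ball} shows that the nearest point $(v,0)$ is $(w,0)$, and that
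\begin{equation}\label{eq:rho}
 \sinh^2\rho(x)=\frac{|P(z)|^2}{1-|w|^2-|P(z)|^2}.
\end{equation}
Where $\rho>1$ we therefore have $|P|^2>1-|w|^2-|P|^2>|z_1|^8$. In particular $P\ne0$ there, and so $z_1\ne0$. Consequently
\[
 h=\log\left|\frac{P(z)}{z_1^4}\right|
\]
is positive and pluriharmonic on $\{\rho>1\}$.

\begin{lemma}\label{lem:harnack}
If $x,y\in\Omega$ and $k_\Omega(x,y)<\rho(x)-2$, then
\[
 k_\Omega(x,y)\ge\frac14\left|\log\frac{h(y)}{h(x)}\right|.
\]
\end{lemma}

\begin{proof}
Suppose that $\rho(\xi)>2$, and let $\varphi:\D\to\Omega$ be holomorphic with $\varphi(0)=\xi$. Because $\arctanh\frac12<1$, we have $\rho\circ\varphi>1$ on $\{|\lambda|<\frac12\}$. So $h\circ\varphi$ is a positive harmonic function on that disc, and Harnack's inequality gives $|\nabla(h\circ\varphi)(0)|\le4h(\xi)$. By the definition of $\kappa_\Omega$,
\[
 |d(\log h)_\xi X|\le4\kappa_\Omega(\xi;X)\qquad(X\in\C^3).
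\]
A curve from $x$ to $y$ of length less than $\rho(x)-2$ stays in $\{\rho>2\}$. Integrate along it and take the infimum over such curves.
\end{proof}

\section{The monomial annuli}\label{sec:annuli}

Fix $0<\theta<\frac14$ and let $\Sigma=\{s\in\C:\theta<\Ree s<1-\theta\}$. For $s\in\Sigma$, $t>0$ and small $a>0$, define
\[
 z_a(s)=(a^{3+s},a^{6-2s}),\qquad
 w_a(t)=\sqrt{1-a^{24}-ta^{24+\theta}},\qquad
 \Phi_a(s,t)=(z_a(s),w_a(t)).
\]
Limits below are taken as $a\to0$, with $\theta$ and $t$ fixed. Uniformly for $s\in\Sigma$, we have $\Phi_a(s,t)\to p$ and
\begin{equation}\label{eq:sizes}
 P(z_a(s))=a^{12}(1-a^{3-3s})=a^{12}\bigl(1+O(a^{3\theta})\bigr),
 \qquad |z_1|^8+|z_2|^8=O(a^{24+8\theta}).
\end{equation}
Hence, at $\Phi_a(s,t)$,
\begin{equation}\label{eq:margin}
 \text{both}\quad 1-|w|^2-|P|^2\quad\text{and}\quad -r
 \quad\text{are}\quad a^{24+\theta}\bigl(t+O(a^{2\theta})\bigr).
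\end{equation}
Thus $\Phi_a(\cdot,t)$ maps $\Sigma$ holomorphically into $\Omega$ once $a$ is small.

We shall need only the two values $s=2\theta$ and $s=\frac12$. Write
\[
 A_a(t)=\Phi_a(2\theta,t),\qquad B_a(t)=\Phi_a(\tfrac12,t),\qquad
 \Lambda_a=\Omega\cap\{z=z_a(\tfrac12)\},
\]
and put
\[
 L=k_\Sigma(2\theta,\tfrac12),\qquad N(\theta)=\frac14\log\frac1{4\theta}.
\]
Note that $L$ depends only on $\theta$, and that $N(\theta)\to\infty$ as $\theta\to0$.

\begin{proposition}\label{prop:three}
For each fixed $t>0$,
\begin{align}
 k_\Omega(A_a(t),B_a(t))&\le L\quad\text{for small }a,\label{eq:close}\\
 \lim_{a\to0}k_\Omega(A_a(1),A_a(t))&=\tfrac12|\log t|,\label{eq:long}\\
 \liminf_{a\to0}k_\Omega(A_a(1),\Lambda_a)&\ge N(\theta).\label{eq:far}
\end{align}
\end{proposition}

\begin{proof}
Contraction under $\Phi_a(\cdot,t)$ gives \eqref{eq:close}. For \eqref{eq:long}, insert \eqref{eq:margin} into \eqref{eq:vertical}, where $R,w,w'\to1$.

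By \eqref{eq:rho}, \eqref{eq:sizes} and \eqref{eq:margin}, $\sinh^2\rho(A_a(1))\sim a^{-\theta}\to\infty$. Since $h$ depends only on $z$, it is constant on $\Lambda_a$, and Lemma~\ref{lem:harnack} gives
\[
 k_\Omega(A_a(1),\Lambda_a)\ge
 \min\left\{\rho(A_a(1))-2,\ \frac14\log\frac{h(z_a(\frac12))}{h(z_a(2\theta))}\right\}.
\]
For real $s$, \eqref{eq:sizes} shows that $h(z_a(s))=4s\log(1/a)+o(1)$. The quotient therefore tends to $1/(4\theta)$, which proves \eqref{eq:far}.
\end{proof}

\section{The Carath\'eodory metric along the annuli}\label{sec:caratheodory}

\begin{proof}[Proof of Theorem~\ref{thm:noncomparable}]
Given $j\ge1$, fix $\theta$ with $N(\theta)>j$. Consider the curve $\sigma(s)=\Phi_a(s,1)$, $2\theta\le s\le\frac12$, which runs from $A_a(1)$ to $B_a(1)\in\Lambda_a$. We have $\sigma(s)=\psi(a^s)$, where
\[
 \psi(\zeta)=(a^3\zeta,a^6\zeta^{-2},w_a(1)).
\]
For small $a$, this map sends the annulus $\{a^{1-\theta}<|\zeta|<a^\theta\}=\{a^s:s\in\Sigma\}$ into $\Omega$.

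Let $f:\Omega\to\D$ be holomorphic, and expand $f\circ\psi=\sum_{n\in\mathbb Z}b_n\zeta^n$. Cauchy's inequalities give $|b_n|\le a^{-n\theta}$ and $|b_{-n}|\le a^{n(1-\theta)}$ for $n\ge1$. As $2\theta\le s\le1-2\theta$, it follows that $|b_na^{ns}|\le a^{|n|\theta}$ for $n\ne0$. Differentiate $f(\sigma(s))=\sum b_na^{ns}$ and take the supremum over $f$:
\[
 \gamma_\Omega(\sigma(s);\sigma'(s))\le2\log(1/a)\sum_{n\ge1}na^{n\theta}
 =\frac{2a^\theta\log(1/a)}{(1-a^\theta)^2}\longrightarrow0.
\]

Choose $a$ so small that this bound is less than $1/j$, that $\sigma$ lies within Euclidean distance $1/j$ of $p$, and that its endpoints $x_j,y_j$ satisfy $k_\Omega(x_j,y_j)>j$. The last is possible by \eqref{eq:far}. The parameter interval is shorter than $1$, so $c_\Omega(x_j,y_j)<1/j$. Moreover the $\kappa_\Omega$-length of $\sigma$ exceeds $j$, so $\kappa_\Omega(\sigma(s);\sigma'(s))>j$ for some $s$. For $\xi_j=\sigma(s)$ and $X_j=\sigma'(s)$, the ratio $\gamma_\Omega/\kappa_\Omega$ is less than $1/j^2$.
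\end{proof}

\section{A fat quadrilateral near \texorpdfstring{$p$}{p}}\label{sec:triangles}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $V$ and $M$ be given. Fix $\theta$ with $N(\theta)>2M$, put $T=L+2M+1$, and set
\[
 E=A_a(1),\qquad A_\pm=A_a(e^{\pm2T}),\qquad B_\pm=B_a(e^{\pm2T}).
\]
By Lemma~\ref{lem:geodesics}(ii), the straight segments $[A_-,A_+]$ and $[B_-,B_+]$ are geodesics. The first contains $E$, and the second lies in $\Lambda_a$. Choose any geodesics $[A_-,B_-]$ and $[A_+,B_+]$, and any geodesic diagonal $[A_-,B_+]$.

Proposition~\ref{prop:three} gives $k_\Omega(E,A_\pm)\to T$ and $k_\Omega(A_\pm,B_\pm)\le L$. For small $a$, the sides $[A_\pm,B_\pm]$ are therefore farther than $2M$ from $E$. By \eqref{eq:far}, so is $[B_-,B_+]$. Thus
\begin{equation}\label{eq:fat}
 k_\Omega\bigl(E,\ [A_-,B_-]\cup[B_-,B_+]\cup[A_+,B_+]\bigr)>2M.
\end{equation}
Also, the four vertices are within $T+L+1$ of $E$, so all five geodesics are within $3(T+L+1)$ of $E$. This bound does not depend on $a$, and $E\to p$. By Lemma~\ref{lem:geodesics}(iii), all five geodesics lie in $V$ for small $a$. Fix such an $a$.

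If $E$ is farther than $M$ from the diagonal, then the triangle $A_-A_+B_+$ with the point $E$ is as required, by \eqref{eq:fat}. Otherwise some $E'\in[A_-,B_+]$ has $k_\Omega(E,E')\le M$. By \eqref{eq:fat}, $E'$ is farther than $M$ from $[A_-,B_-]\cup[B_-,B_+]$, and we take the triangle $A_-B_-B_+$ with the point $E'$. This proves the last assertion of the theorem, and with it (4).
\end{proof}

\begin{remark}[An example of type six]
We never used that the level curves of $P$ are hyperbolic. Indeed, both theorems hold, with $6$ in place of $8$, for
\[
 \{|w|^2+|z_1z_2|^2+|z_1|^6+|z_2|^6<1\},
\]
a bounded version of Herbort's domain \cite{Herbort}. In the proofs, take $P=z_1z_2$, $G=(w,P,z_1^3,z_2^3)$, $h=\log|P/z_1^3|$, and
\[
 z_a(s)=(a^{1+s},a^{2-s}),\qquad w_a(t)=\sqrt{1-a^6-ta^{6+\theta}},\qquad
 \psi(\zeta)=(a\zeta,a^2\zeta^{-1},w_a(1)).
\]
Then $P(z_a(s))=a^3$ and $|z_1|^6+|z_2|^6=O(a^{6+6\theta})$, so \eqref{eq:margin} holds with $a^{6+\theta}$ in place of $a^{24+\theta}$. Also $h(z_a(s))=3s\log(1/a)$ for real $s$. The rest is unchanged apart from the exponents.
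\end{remark}

\end{document}
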